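\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Df}{\operatorname{Diff}_+}
\newcommand{\Dff}{\operatorname{Diff}_0}
\newcommand{\Dfh}{\operatorname{Diff}_h}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\SK}{\mathcal{SK}}
\newcommand{\ST}{\mathcal{ST}}
\newcommand{\MK}{\mathcal{MK}}

\title[A short proof of the Li--Ning theorems]{A short proof of the Li--Ning theorems on K\"ahler and holomorphically tamed symplectic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
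\begin{abstract}
Li and Ning compared K\"ahler forms with holomorphically tamed symplectic forms on closed $4$-manifolds, and proved uniqueness, connectedness and openness theorems for the former. We give a shorter proof of their four main theorems. The difficult case is that of blowups of K3 surfaces and tori. There, the periods allowed by a fixed taming class are the positive planes of one quadratic form of positive index two, so they form a convex set. Uniqueness follows for minimal and non-minimal surfaces at once.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

\subsection{The question of Li and Ning}
Throughout, $X$ is a closed connected oriented smooth $4$-manifold. Complex structures are integrable, and all complex and symplectic structures induce the given orientation. A $2$-form $\omega$ \emph{tames} $J$ if $\omega(v,Jv)>0$ for all $v\ne0$.

\begin{definition}
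A symplectic form is \textbf{holomorphically tamed} if it tames some complex structure. It is \textbf{of K\"ahler type} if it is a K\"ahler form for some complex structure.
\end{definition}

Streets and Tian \cite{ST10} asked whether a compact complex manifold tamed by a symplectic form is K\"ahler. For surfaces this is true \cite{LZ09,ST10}, and a proof in all dimensions has recently been announced \cite{CZ26}. Li and Ning \cite{LN} keep the form fixed and let the complex structure vary.

\begin{question}[\cite{LN}]\label{q:main}
If a holomorphically tamed form is cohomologous to a form of K\"ahler type, is it itself of K\"ahler type?
\end{question}

\subsection{Spaces of forms}
We use the notation of \cite{LN}. The spaces
\[
\SK(X)\subseteq\ST(X)\subseteq\cS(X)
\]
consist of the K\"ahler-type forms, the holomorphically tamed forms and all symplectic forms, with the $C^\infty$-topology. A subscript $a\in H^2(X;\RR)$ fixes the cohomology class. The groups $\Dff(X)\subseteq\Dfh(X)\subseteq\Df(X)$ consist of the diffeomorphisms that are, respectively, isotopic to the identity, trivial on integral homology (equivalently, cohomology), and orientation-preserving. Put
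\[
\MK(X)=\SK(X)/\Df(X),\qquad \MK_a(X)=\SK_a(X)/\Dfh(X).
\]

\subsection{Main results}\label{sec:main}
We prove the following four statements, which are Theorems 1.8--1.11 of \cite{LN}. The first concerns Question~\ref{q:main}.

\begin{theorem}\label{thm:1}
Suppose that one of the following holds:
\begin{enumerate}
\item $b_2^+(X)=1$;
\item $X$ has a symplectic form of Kodaira dimension zero;
\item $X$ has a K\"ahler metric of negative sectional curvature.
\end{enumerate}
Then $\SK_a(X)=\ST_a(X)$ for every class $a$ with $\SK_a(X)\neq\varnothing$.
\end{theorem}

The other three concern uniqueness, connectedness and openness.

\begin{theorem}\label{thm:2}
If $X$ has a symplectic form of non-positive Kodaira dimension, or a K\"ahler metric of negative sectional curvature, then each $\MK_a(X)$ has at most one point. If $X$ underlies a surface of general type and $b_2^+(X)=1$, then each $\MK_a(X)$ is finite.
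\end{theorem}

\begin{theorem}\label{thm:3}
The number of connected components of $\MK(X)$ is always finite. It is at most one if $X$ has a symplectic form of non-positive Kodaira dimension, and at most two if $X$ has a K\"ahler metric of negative sectional curvature.
\end{theorem}

\begin{theorem}\label{thm:4}
If $b_2^+(X)=1$, or if $X$ has a symplectic form of Kodaira dimension zero, then $\SK(X)$ is open in $\cS(X)$. It is not open if $b_2^+(X)>1$ and $X$ has a K\"ahler metric of negative sectional curvature.
\end{theorem}

Most of the work in \cite{LN} goes into the next statement, which combines their Theorems 4.6, 4.15 and 4.18.

\begin{theorem}\label{thm:core}
Let $X$ underlie a K3 surface or a complex torus blown up $k\geq0$ times.
\begin{enumerate}
\item Any two forms in $\ST_a(X)$ differ by an element of $\Dfh(X)$.
\item $\SK(X)$ is open in $\cS(X)$.
\end{enumerate}
\end{theorem}

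For $k=0$, uniqueness goes back to Tolman \cite{Tol17} for K3 surfaces and to Entov--Verbitsky \cite{EV16} for K\"ahler-type forms on tori; see also \cite{AV15}. Openness for $k=0$ appears in \cite{EV22,FPPZ,ST22}.

Like \cite{LN}, we prove (1) by deforming to surfaces whose minimal models have no curves, and then using the Nakai--Moishezon criterion and Moser's theorem. Such surfaces were used earlier for ball packings \cite{LMS13,EV16} and for the uniqueness of K\"ahler-type ball embeddings \cite{EV22}. The simplification comes from three changes.

\begin{itemize}
\item \emph{The period domain.} In \cite{LN} the relevant periods are found by stratifying the period domain, fibring one stratum by disks and shrinking the disks. Walls are then avoided by transversality in a path space. We observe that these periods are just the positive planes of
\[
q(x)=x^2-\frac{(a\cdot x)^2}{a^2}.
\]
This form has positive index two. In the classical graph coordinates its positive planes form a convex set, the walls are affine, and two line segments suffice to avoid them.
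\item \emph{No paths are lifted.} We show that the symplectomorphism type is a locally constant function of a generic period. This removes the study of Weyl chambers, the tracking of signs along paths, and the separate treatment of $k=0$.
\item \emph{Openness is local.} The proof of (2) in \cite{LN} uses (1), Kodaira--Spencer stability, harmonic forms in families and the $\partial\bar\partial$-lemma. Ours tilts the period until the perturbed class has type $(1,1)$, and applies Moser's theorem.
\end{itemize}

The remaining cases are included so that all four theorems are proved in full. For negative curvature, for the finiteness statements and for Lemma~\ref{lem:b1}, we follow the short arguments of \cite{LN}. As there, uniqueness on rational surfaces is taken from the earlier literature. No result proved in \cite{LN} is assumed.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prep} states the standard tools. Section~\ref{sec:b1} deals with $b_2^+=1$. Section~\ref{sec:k3} proves Theorem~\ref{thm:core} and treats Enriques surfaces through their K3 covers. Section~\ref{sec:proofs} deduces the four theorems. Theorem~\ref{thm:1} does not depend on the corollaries in Sections~\ref{sec:b1} and~\ref{sec:k3}.

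\section{Preparations}\label{sec:prep}

\subsection{Taming classes}
We say that a class $a\in H^2(Y;\RR)$ \emph{tames} a compact complex surface $Y$ if some closed form in $a$ does. For K\"ahler $Y$, the \emph{forward cone} is the component of $\{\alpha\in H^{1,1}(Y;\RR)\mid\alpha^2>0\}$ that contains the K\"ahler classes.

\begin{theorem}\label{thm:cones}
Let $Y$ be a compact complex surface.
\begin{enumerate}
\item \textup{(\cite{Buc99,Lam99a,LZ09,ST10})} $Y$ is K\"ahler if and only if $b_1(Y)$ is even, and if and only if some class tames it.
\item \textup{(\cite{LZ09})} If $Y$ is K\"ahler, then $a$ tames $Y$ if and only if $a^{1,1}$ is a K\"ahler class.
\item \textup{(\cite{Buc99,Lam99b})} If $Y$ is K\"ahler, then a real $(1,1)$-class is K\"ahler if and only if it lies in the forward cone and is positive on every curve.
\end{enumerate}
\end{theorem}

The next argument is well known. It is used in \cite{LN}, and a version of it is attributed to Salamon in \cite{FPPZ}.

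\begin{lemma}\label{lem:moser}
Let $\omega$ be a symplectic form taming a complex structure $J$ on $X$.
\begin{enumerate}
\item Every form in $[\omega]$ that tames $J$ differs from $\omega$ by an element of $\Dff(X)$.
\item If $[\omega]$ has type $(1,1)$ for $J$, then $\omega$ is of K\"ahler type.
\end{enumerate}
\end{lemma}

\begin{proof}
The segment between two taming forms consists of taming forms, so Moser's theorem gives (1). In (2), the class contains a $J$-K\"ahler form by Theorem~\ref{thm:cones}, and (1) applies.
\end{proof}

\subsection{Families and blowups}\label{sec:families}
A \emph{family} is a smooth family of compact complex surfaces over a manifold. Locally on the base, or along a path, it is a family $J_t$ of complex structures on a fixed manifold. A chain of families joining $(X,I_0)$ to $(X,I_1)$ thus gives a path of complex structures from $I_0$ to $f^*I_1$, for some $f\in\Df(X)$. We call $f$ the \emph{transport} along the chain.

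\begin{lemma}\label{lem:KS}
Let $J_t$, $0\le t\le1$, be a path of complex structures on $X$. Any $J_0$-K\"ahler form is joined to any $J_1$-K\"ahler form by a path in $\SK(X)$.
\end{lemma}

\begin{proof}
Since $b_1(X)$ is even, the $J_t$-K\"ahler forms make up a nonempty convex set for each $t$. By Kodaira--Spencer stability \cite[Theorem 15]{KS60}, any one of them extends to a smooth family of K\"ahler forms for nearby $t$. So the path component of $\SK(X)$ containing this set is locally constant in $t$.
\end{proof}

We use the standard family of iterated blowups, as does \cite{LN}. Given a family over $B$, pull it back to its own total space and blow up the diagonal fibrewise. Doing this $k$ times gives a family over a manifold $B_k$, together with a submersion
\[
B_k\longrightarrow B.
\]
The fibre over $b$ parametrizes all sequences of $k$ blowups of the surface at $b$, infinitely near centres included. In this fibre, \emph{the $k$-tuples of distinct points form a connected dense subset}.

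The \emph{exceptional classes} of an iterated blowup are the classes of the total transforms of its $k$ exceptional curves. Distinct points can be blown up in any order. Hence a chain of families from $S_0$ to $S_1$ lifts to a chain between any given $k$-fold blowups of $S_0$ and $S_1$, and the lift can be chosen to match the exceptional classes in any prescribed way.

\subsection{Classification and rigidity}\label{sec:class}
The Kodaira dimension of a symplectic form depends only on the oriented manifold $X$, and for a K\"ahler form it is the holomorphic Kodaira dimension \cite{Li06,DZ09}. A K\"ahler surface of Kodaira dimension $-\infty$ is rational or ruled. In Kodaira dimension zero, the minimal model is a K3 surface, a torus, an Enriques surface or a hyperelliptic surface, according as $(b_1,b_2^+)$ is $(0,3)$, $(4,3)$, $(0,1)$ or $(2,1)$ \cite{BHPV}.

\begin{theorem}\label{thm:deftypes}
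The K\"ahler surfaces with underlying oriented manifold $X$ fall into finitely many deformation classes. If their Kodaira dimension is non-positive, they form one class.
\end{theorem}

The first assertion is \cite[Theorem S.2]{FM94}. The second is classical \cite{BHPV,Suw69}. K3 surfaces, tori and Enriques surfaces each form one class. So does each of the seven hyperelliptic types, and these have different fundamental groups. Geometrically ruled surfaces form one class for each genus and each parity of the intersection form, and the two parities merge after one blowup. Section~\ref{sec:families} then accounts for all blowups.

\begin{theorem}[\cite{Siu80,Zhe95}]\label{thm:rigid}
Let $(X,J_*)$ have a K\"ahler metric of negative sectional curvature. Every homotopy equivalence from a compact K\"ahler surface to $(X,J_*)$ is homotopic to a holomorphic or antiholomorphic diffeomorphism.
\end{theorem}

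\section{Manifolds with $b_2^+=1$}\label{sec:b1}

\begin{theorem}[{\cite{McD98}, \cite[Proposition 4.11]{LL01}}]\label{thm:mcduff}
If $b_2^+(X)=1$, then two cohomologous forms that are joined by a path in $\cS(X)$ differ by an element of $\Dff(X)$.
\end{theorem}

Write $I_0\sim I_1$ if $(X,I_0)$ and $(X,I_1)$ are joined by a chain of families with transport in $\Dfh(X)$.

\begin{lemma}\label{lem:b1}
Let $b_2^+(X)=1$.
\begin{enumerate}
\item $\SK(X)=\ST(X)$, and this set is open in $\cS(X)$.
\item If $I_0\sim I_1$, then cohomologous K\"ahler forms for $I_0$ and $I_1$ differ by an element of $\Dfh(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A tamed complex structure is K\"ahler with $p_g=0$, so every class has type $(1,1)$ and Lemma~\ref{lem:moser}(2) applies. Taming is an open condition, so (1) follows. For (2), combine Lemma~\ref{lem:KS} with Theorem~\ref{thm:mcduff}.
\end{proof}

\begin{corollary}\label{cor:ruled}
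If $X$ underlies a rational, ruled or hyperelliptic surface, possibly blown up, then $\#\MK_a(X)\le1$.
\end{corollary}

\begin{proof}
Let $a$ be a K\"ahler class for both $I_0$ and $I_1$.

\emph{Rational surfaces.} On $\CP^2\#k\overline{\CP}{}^2$ the result is known for all symplectic forms; see \cite[Section 3]{Sal13} for a survey. Precisely, we may assume that $I_0$ has the standard canonical class. Cohomologous symplectic forms have the same canonical class \cite{LL01}. A form with the standard canonical class has disjoint symplectic spheres representing the standard basis \cite{McD90,LL95}. Two cohomologous forms with such spheres differ by an element of $\Dfh(X)$ \cite[Section 1]{KK}.

In all other cases we show that $I_0\sim I_1$. On $S^2\times S^2$ both structures deform to $\CP^1\times\CP^1$. The only nontrivial isometry of $H^2(X;\ZZ)$ preserving the forward cone is induced by exchanging the factors, which is holomorphic.

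\emph{Ruled surfaces over a curve of genus $g\ge1$.} The cup product on $H^1(X;\ZZ)$ is the intersection form of the base times the fibre class $\phi$. As $a\cdot\phi>0$, both structures have the same $\phi$. Write either structure as a blowup of a geometrically ruled surface, with exceptional classes $e_j$. These form a diagonal basis of $\phi^\perp/\ZZ\phi$, and $e_j$ and $\phi-e_j$ are effective. So the $e_j$ and $\phi-e_j$ are exactly the integral classes $e$ with
\[
e^2=-1,\qquad e\cdot\phi=0,\qquad 0<a\cdot e<a\cdot\phi .
\]
This description does not involve the complex structure. After moving the centres to distinct fibres, we can therefore contract the same classes in both surfaces.

We obtain two geometrically ruled surfaces whose cohomology rings are identified, so they are deformation equivalent. The transport differs from the given identification by a ring automorphism fixing $\phi$ and the fundamental class. Such an automorphism is trivial on $H^2$, which has rank two, and symplectic on $H^1$. It can be cancelled by a loop of deformations of the base curve, since Teichm\"uller space is connected and the mapping class group maps onto $\operatorname{Sp}(2g,\ZZ)$. Lifting the chain to the blowups gives $I_0\sim I_1$.

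\emph{Hyperelliptic surfaces.} The minimal models are flat and aspherical, with fundamental group $\pi_1(X)$. By Bieberbach's theorem we can identify them affinely with one flat manifold $S$, so that the blowdown maps $p_0,p_1\colon X\to S$ are homotopic. The exceptional classes agree, being the classes of square $-1$ in $\ker p_{i*}$ on which $a$ is positive.

Let $J_0,J_1$ be the two parallel complex structures on $S$, and let $\eta$ be the parallel form representing $p_{i*}a$. For each $J_i$, the form $\eta$ has type $(1,1)$ because $p_g=0$. It has positive square and pairs positively with K\"ahler classes, so it is a K\"ahler form. Interpolate linearly between the metrics $\eta(\cdot,J_i\cdot)$ and take the polar decomposition of $\eta$. This gives a path of parallel, hence integrable, complex structures from $J_0$ to $J_1$. Lift it to the blowups, preserving each exceptional class. The transport also fixes $p_i^*H^*(S;\ZZ)$ pointwise, so $I_0\sim I_1$.
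\end{proof}

\begin{corollary}\label{cor:gentype}
If $X$ underlies a surface of general type and $b_2^+(X)=1$, then $\MK_a(X)$ is finite.
\end{corollary}

\begin{proof}
The group $\Df(X)$ preserves the canonical class of the minimal model up to sign \cite[Theorem 1.1]{FM97}. The orthogonal complement of this class is negative definite, and $b_1(X)=0$. So $\Dfh(X)$ has finite index in $\Df(X)$. By Theorem~\ref{thm:deftypes} and Lemma~\ref{lem:KS}, the path components of $\SK(X)$ then form finitely many $\Dfh(X)$-orbits. By Theorem~\ref{thm:mcduff}, each orbit contributes at most one point to $\MK_a(X)$.
\end{proof}

\section{K3 surfaces, tori and their blowups}\label{sec:k3}

\subsection{Markings and periods}
Until Section~\ref{sec:enriques}, $X$ is as in Theorem~\ref{thm:core}. By Theorem~\ref{thm:cones} and Section~\ref{sec:class}, every tamed complex structure makes $X$ a $k$-fold blowup of a K3 surface or of a torus. Its \emph{period} is the oriented positive plane
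\[
P=\langle\operatorname{Re}\sigma,\operatorname{Im}\sigma\rangle\subset H^2(X;\RR),
\]
where $\sigma$ spans $H^{2,0}$. The real $(1,1)$-classes form $P^\perp$. The positive $3$-dimensional subspaces of $H^2(X;\RR)$ form a contractible space, so orienting one of them orients them all. The \emph{K\"ahler orientation} is the one given by $P$ followed by a class in the forward cone.

\begin{lemma}\label{lem:same}
Two complex structures on $X$ tamed by the same class $a$ have the same exceptional classes and the same K\"ahler orientation.
\end{lemma}

\begin{proof}
For K\"ahler surfaces of non-negative Kodaira dimension, an orientation-preserving diffeomorphism matches the exceptional classes up to order and sign \cite[Corollary 1.3]{FM97}. (This is stated there for distinct centres, to which we can deform.) The signs agree because $a$ is positive on curves.

In the torus case, the two minimal models are given by linear complex structures on $H_1(X;\RR)$. Both induce the orientation determined by the fourfold cup product. The linear complex structures with a given orientation form a connected space, so the K\"ahler orientations agree.

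In the K3 case we use the Seiberg--Witten version of Donaldson's sign argument \cite{Don90}. We may assume $k\ge1$: otherwise, isotope the structures to agree near a point and blow it up. Both structures have the sum of the exceptional classes as canonical class. As $X$ is simply connected, they have the same canonical $\mathrm{Spin}^c$ structure. Its Seiberg--Witten invariant is $1$ in the homology orientation defined by either K\"ahler structure \cite[Proposition 2.4]{FM97}. Since $b_2^+>1$, the invariant does not depend on the metric, and it changes sign with the homology orientation. So the orientations agree.
\end{proof}

Fix one tamed complex structure on $X$, and with it the exceptional classes $e_1,\dots,e_k$ and the K\"ahler orientation. Write
\[
H^*(X;\ZZ)=R\oplus\ZZ e_1\oplus\dots\oplus\ZZ e_k,
\]
where $R$ is the cohomology ring of the minimal model. Its degree two part is $L=\langle e_1,\dots,e_k\rangle^\perp$, so $R$ is determined by the $e_j$.

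A \emph{marking} of a K3 surface or torus $S$ is a graded ring isomorphism $H^*(S;\ZZ)\cong R$ that respects the fundamental classes and the K\"ahler orientations. A \emph{marked blowup} is a $k$-fold blowup $Y$ of a marked $S$, with its exceptional classes numbered in any order. These data identify $H^*(Y;\ZZ)$ with $H^*(X;\ZZ)$. The surfaces $Y$ and $S$ have the same period, which lies in $L_\RR$.

\begin{theorem}[Torelli theorems]\label{thm:torelli}\leavevmode
\begin{enumerate}
\item Every oriented positive plane $P\subset L_\RR$ is the period of a marked $S$. If no class of square $-2$ in $L$ is orthogonal to $P$, then $S$ is unique up to marked isomorphism.
\item Every marked $S$ belongs to a family whose period map is a diffeomorphism onto an open set of oriented positive planes in $L_\RR$.
\end{enumerate}
\end{theorem}

For K3 surfaces see \cite[Chapter VIII]{BHPV}. Our orientation condition can be met by changing the sign of a marking on $H^2$, which does not change the period. Without $(-2)$-classes the K\"ahler cone is the forward cone. The orientation condition then makes the Hodge isometry between two marked surfaces preserve K\"ahler classes, as the global Torelli theorem requires.

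For tori the statement is linear algebra. An element $\sigma\in\Lambda^2H^1(X;\CC)$ with $\sigma^2=0$ factors as $\theta_1\wedge\theta_2$. The inequality $\sigma\cdot\bar\sigma>0$ says that $\theta_1,\theta_2$ span the $(1,0)$-forms of a positively oriented linear complex structure on $H_1(X;\RR)$.

\subsection{A convex domain of periods}
Fix $a\in H^2(X;\RR)$ with $a^2>0$, and let $\Lambda\subseteq L$ be a nondegenerate sublattice. Only $\Lambda=L$ is needed for Theorem~\ref{thm:core}. Let $D(\Lambda)$ be the open set of oriented planes $P\subseteq\Lambda_\RR$ such that $P$ followed by $a$ spans a positive $3$-dimensional space with the K\"ahler orientation. Call $P\in D(\Lambda)$ \emph{generic} if no nonzero element of $\Lambda$ is orthogonal to it.

\begin{lemma}\label{lem:convex}
The generic planes form a dense path-connected subset of $D(\Lambda)$.
\end{lemma}

\begin{proof}
For $x\in\Lambda_\RR$, let $q(x)=x^2-(a\cdot x)^2/a^2$ be the square of the projection of $x$ to $a^\perp$. A plane spans a positive $3$-dimensional space with $a$ exactly when $q$ is positive definite on it. In that case exactly one of its two orientations lies in $D(\Lambda)$. So $D(\Lambda)$ is the space of $q$-positive planes.

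Fix such a plane $P_0$, and let $N$ be its $q$-orthogonal complement in $\Lambda_\RR$. Since $a^\perp$ has positive index two, $q\le0$ on $N$. Every $q$-positive plane is therefore the graph of a linear map $P_0\to N$, and
\[
D(\Lambda)\cong\{T\in\operatorname{Hom}(P_0,N)\mid q(x)+q(Tx)>0\text{ for all }x\in P_0\setminus\{0\}\}.
\]
This open set is convex, because $q$ is concave on $N$.

A nonzero $\delta\in\Lambda$ is orthogonal to the graph of $T$ when $\delta\cdot Tx=-\delta\cdot x$ for all $x\in P_0$. If $\delta\cdot N\neq0$, these equations define an affine subspace $A_\delta$ of codimension two. If $\delta\cdot N=0$, they have no solution, since $\Lambda$ is nondegenerate. There are countably many $A_\delta$, so generic points are dense. Given generic $T_0,T_1$, choose $T\in D(\Lambda)$ outside the countably many affine hyperplanes spanned by a $T_i$ and an $A_\delta$. Then the segments $[T_0,T]$ and $[T,T_1]$ miss every $A_\delta$.
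\end{proof}

\subsection{Uniqueness and openness}

\begin{proof}[Proof of Theorem~\ref{thm:core}(1)]
Let $\omega_0,\omega_1\in\ST_a(X)$ tame $I_0,I_1$, and define markings using $I_0$. By Lemma~\ref{lem:same}, the identity of $H^*(X;\ZZ)$ makes both $(X,I_0)$ and $(X,I_1)$ marked blowups. Note that $a\cdot e_j>0$ for all $j$.

Call a marked blowup $Y$ \emph{admissible} if $a$ tames it. In that case choose a taming form $\omega$ in $a$, and let $[Y]$ be the class of $(Y,\omega)$ up to symplectomorphisms that respect the identifications with $H^*(X;\ZZ)$. By Lemma~\ref{lem:moser}(1), $[Y]$ does not depend on $\omega$. The same $\omega$ tames all nearby complex structures. So in any family, admissibility is open and $[Y]$ is locally constant. It suffices to show that $[Y]$ is the same for all admissible $Y$.

If $Y$ has period $P$, then $a^{1,1}$ is the projection of $a$ to $P^\perp$. It lies in the forward cone exactly when $P\in D(L)$. Theorem~\ref{thm:cones} therefore gives
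\begin{equation}\label{eq:adm}
Y\text{ is admissible}\iff P\in D(L)\text{ and }a\cdot C>0\text{ for every curve }C\subset Y.
\end{equation}

\emph{Step 1: a generic period determines $[Y]$.} Let $P\in D(L)$ be generic, and let $S$ be the unique marked K3 surface or torus with period $P$. It has no nonzero integral $(1,1)$-class, hence no curves. On a blowup of $S$ at $k$ distinct points, the only irreducible curves are the exceptional ones, so such a blowup is admissible by \eqref{eq:adm}.

Fix the order in which the exceptional classes are numbered, and consider the family of all $k$-fold blowups of $S$. Its admissible locus contains the connected dense set of distinct $k$-tuples. So this locus is connected, and $[Y]$ is constant on it. The constant does not depend on the order, since distinct points can be blown up in any order. Call it $F(P)$.

\emph{Step 2: $F$ is constant.} Let $Y$ be any admissible marked blowup, with period $P\in D(L)$. Take the family of Theorem~\ref{thm:torelli}(2) through its minimal model, with base a neighbourhood $B\subseteq D(L)$ of $P$. Then $Y$ is a member of the family over $B_k$, and all nearby members $Y'$ are admissible with $[Y']=[Y]$. Since $B_k\to B$ is a submersion, their periods fill a neighbourhood of $P$. Thus
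\begin{equation}\label{eq:local}
F(P')=[Y]\quad\text{for all generic }P'\text{ near }P.
\end{equation}
For generic $P$, this says that $F$ is locally constant. By Lemma~\ref{lem:convex} its domain is connected, so $F$ is constant. Generic planes are also dense, so \eqref{eq:local} shows that every $[Y]$ equals this constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}(2)]
Let $\omega$ be K\"ahler for a complex structure $I$ with period $P$. As in Step~2, place $I$ in a family $I_t$ over $B_k$. There are neighbourhoods $\mathcal U$ of $\omega$ in $\cS(X)$ and $W$ of $I$ in $B_k$ such that every form in $\mathcal U$ tames every $I_t$ with $t\in W$. The periods of these $I_t$ fill a neighbourhood of $P$.

For $\omega'\in\mathcal U$ close to $\omega$, let $\kappa'$ be the $L_\RR$-component of $[\omega']$; it has positive square. Let $P'\subset L_\RR$ be the orthogonal projection of $P$ to $(\kappa')^\perp$. Then $P'$ depends continuously on $\omega'$, and equals $P$ when $\omega'=\omega$. So $P'$ is the period of some $I_t$ with $t\in W$. Now $\omega'$ tames $I_t$, and $[\omega']$ has type $(1,1)$ because it is orthogonal to $P'$. By Lemma~\ref{lem:moser}(2), $\omega'$ is of K\"ahler type.
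\end{proof}

\subsection{Enriques surfaces}\label{sec:enriques}

\begin{corollary}\label{cor:enriques}
If $X$ underlies an Enriques surface, possibly blown up, then $\#\MK_a(X)\le1$.
\end{corollary}

\begin{proof}
Let $a$ be a K\"ahler class for $I_0$ and $I_1$. By Lemma~\ref{lem:b1}(2) it suffices to show $I_0\sim I_1$. Both structures make the universal cover $\widetilde X$ a blown-up K3 surface. We apply Lemma~\ref{lem:same} and the notation above to $\widetilde X$ and the lift of $a$. In particular, $I_0$ and $I_1$ have the same exceptional classes on $\widetilde X$, and hence on $X$. Let $\tau$ be the action of the deck transformation on $L$, with eigenlattices $L^\pm$.

Mark an Enriques surface by marking its K3 cover so that the covering involution acts as $\tau$. The minimal models of $I_0$ and $I_1$ are marked in this sense, with periods in $D(L^-)$. We use three classical facts \cite[Chapter VIII]{BHPV}:
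\begin{itemize}
\item all squares in $L^+$ are divisible by $4$;
\item every oriented positive plane in $L^-_\RR$ orthogonal to no $(-2)$-class of $L^-$ is the period of a marked Enriques surface;
\item the periods of the small deformations of a marked Enriques surface fill an open set of planes in $L^-_\RR$.
\end{itemize}

Let $P\in D(L^-)$ be generic. If $\delta\in L$ is orthogonal to $P$, then so is $\delta-\tau\delta\in L^-$. Hence $\delta\in L^+$ and $\delta^2\neq-2$. By Theorem~\ref{thm:torelli}(1), and since an automorphism of a K3 surface is determined by its action on $H^2$, exactly one marked Enriques surface has period $P$. Let $F(P)$ be its marked deformation class. The argument of Step~2, with Lemma~\ref{lem:convex} for $\Lambda=L^-$, shows that all marked Enriques surfaces with period in $D(L^-)$ lie in one class.

Join the two minimal models by a chain of marked families, and lift it to the blowups, preserving each exceptional class of $X$. The transport $f$ has a lift to $\widetilde X$ that is trivial on $L$. The map $H_2(\widetilde X;\ZZ)\to H_2(X;\ZZ)$ is onto, because by Hopf's theorem its cokernel is the group homology $H_2(\ZZ/2;\ZZ)=0$. So $H_2(X;\ZZ)$ is generated by the image of $L$ and the exceptional classes, and $f$ acts trivially on it. As $H_1(X;\ZZ)=\ZZ/2$ and $H_3(X;\ZZ)=0$, we get $f\in\Dfh(X)$.
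\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

We may assume that $X$ underlies a K\"ahler surface, since otherwise $\SK(X)$ is empty. If the Kodaira dimension is zero, then either $b_2^+(X)=1$ or $X$ is as in Theorem~\ref{thm:core}. In the negatively curved case, Theorem~\ref{thm:rigid} applied to the identity map shows that
\begin{equation}\label{eq:rigid}
\text{every tamed complex structure on $X$ is $\pm f^*J_*$ for some }f\in\Dfh(X).
\end{equation}
All these structures therefore have the same space $H$ of real $(1,1)$-classes.

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Case (1) is Lemma~\ref{lem:b1}(1). In case (2) with $b_2^+(X)>1$, Theorem~\ref{thm:core}(1) shows that every form in $\ST_a(X)$ is a pullback of a form in $\SK_a(X)$, so it is of K\"ahler type. In case (3), $\SK_a(X)\ne\varnothing$ forces $a\in H$, and Lemma~\ref{lem:moser}(2) applies to every form in $\ST_a(X)$.
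\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Non-positive Kodaira dimension is covered by Theorem~\ref{thm:core}(1) and Corollaries~\ref{cor:ruled} and~\ref{cor:enriques}. General type is Corollary~\ref{cor:gentype}. In the negatively curved case, by \eqref{eq:rigid}, every form in $\SK_a(X)$ is carried by $\Dfh(X)$ to a K\"ahler form for $J_*$ or $-J_*$. The sign depends only on $a$, since $a$ and $-a$ cannot both be K\"ahler for $J_*$. Now apply Lemma~\ref{lem:moser}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
By Lemma~\ref{lem:KS}, each deformation class of K\"ahler surfaces contributes a connected subset of $\MK(X)$. Theorem~\ref{thm:deftypes} and \eqref{eq:rigid} give the three bounds on the number of classes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:4}]
Openness follows from Lemma~\ref{lem:b1}(1) and Theorem~\ref{thm:core}(2). In the negatively curved case with $b_2^+(X)>1$, take a K\"ahler form $\omega$ and a nonzero holomorphic $2$-form $\sigma$ for $J_*$. For $t\ne0$, the class of the symplectic form $\omega+t\operatorname{Re}\sigma$ is not in $H$, so this form is not of K\"ahler type. It tends to $\omega$ as $t\to0$.
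\end{proof}

\begin{thebibliography}{Lam99b}

\bibitem[AV15]{AV15} E. Amerik and M. Verbitsky, \emph{Teichm\"uller space for hyperk\"ahler and symplectic structures}, arXiv:1503.01201.

\bibitem[BHPV]{BHPV} W. Barth, K. Hulek, C. Peters and A. Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem[Buc99]{Buc99} N. Buchdahl, \emph{On compact K\"ahler surfaces}, Ann. Inst. Fourier \textbf{49} (1999).

\bibitem[CZ26]{CZ26} S. Chen and F. Zheng, \emph{The verification of the Streets--Tian conjecture}, arXiv:2612.28035.

\bibitem[Don90]{Don90} S. K. Donaldson, \emph{Polynomial invariants for smooth four-manifolds}, Topology \textbf{29} (1990).

\bibitem[DZ09]{DZ09} J. Dorfmeister and W. Zhang, \emph{The Kodaira dimension of Lefschetz fibrations}, Asian J. Math. \textbf{13} (2009).

\bibitem[EV16]{EV16} M. Entov and M. Verbitsky, \emph{Unobstructed symplectic packing for tori and hyper-K\"ahler manifolds}, J. Topol. Anal. \textbf{8} (2016).

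\bibitem[EV22]{EV22} M. Entov and M. Verbitsky, \emph{K\"ahler-type embeddings of balls into symplectic manifolds}, arXiv:2211.15970.

\bibitem[FPPZ]{FPPZ} T. Fei, D. H. Phong, S. Picard and X. Zhang, \emph{Stability of the Type IIA flow and its applications in symplectic geometry}, arXiv preprint, 2021.

\bibitem[FM94]{FM94} R. Friedman and J. W. Morgan, \emph{Smooth four-manifolds and complex surfaces}, Springer, 1994.

\bibitem[FM97]{FM97} R. Friedman and J. W. Morgan, \emph{Algebraic surfaces and Seiberg--Witten invariants}, J. Algebraic Geom. \textbf{6} (1997). Numbering as in arXiv:alg-geom/9502026.

\bibitem[KK17]{KK} Y. Karshon and L. Kessler, \emph{Distinguishing symplectic blowups of the complex projective plane}, J. Symplectic Geom. \textbf{15} (2017); arXiv:1407.5312.

\bibitem[KS60]{KS60} K. Kodaira and D. C. Spencer, \emph{On deformations of complex analytic structures, III}, Ann. of Math. \textbf{71} (1960).

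\bibitem[Lam99a]{Lam99a} A. Lamari, \emph{Courants k\"ahl\'eriens et surfaces compactes}, Ann. Inst. Fourier \textbf{49} (1999).

\bibitem[Lam99b]{Lam99b} A. Lamari, \emph{Le c\^one k\"ahl\'erien d'une surface}, J. Math. Pures Appl. \textbf{78} (1999).

\bibitem[LMS13]{LMS13} J. Latschev, D. McDuff and F. Schlenk, \emph{The Gromov width of $4$-dimensional tori}, Geom. Topol. \textbf{17} (2013).

\bibitem[Li06]{Li06} T.-J. Li, \emph{Symplectic $4$-manifolds with Kodaira dimension zero}, J. Differential Geom. \textbf{74} (2006).

\bibitem[LL95]{LL95} T.-J. Li and A.-K. Liu, \emph{Symplectic structure on ruled surfaces and a generalized adjunction formula}, Math. Res. Lett. \textbf{2} (1995).

\bibitem[LL01]{LL01} T.-J. Li and A.-K. Liu, \emph{Uniqueness of symplectic canonical class, surface cone and symplectic cone of $4$-manifolds with $b^+=1$}, J. Differential Geom. \textbf{58} (2001).

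\bibitem[LN26]{LN} T.-J. Li and S. Ning, \emph{The spaces of K\"ahler and holomorphically tamed symplectic forms on closed $4$-manifolds}, arXiv:2607.18778.

\bibitem[LZ09]{LZ09} T.-J. Li and W. Zhang, \emph{Comparing tamed and compatible symplectic cones and cohomological properties of almost complex manifolds}, Comm. Anal. Geom. \textbf{17} (2009).

\bibitem[McD90]{McD90} D. McDuff, \emph{The structure of rational and ruled symplectic $4$-manifolds}, J. Amer. Math. Soc. \textbf{3} (1990).

\bibitem[McD98]{McD98} D. McDuff, \emph{From symplectic deformation to isotopy}, in Topics in symplectic $4$-manifolds, International Press, 1998; arXiv:dg-ga/9606004.

\bibitem[Sal13]{Sal13} D. Salamon, \emph{Uniqueness of symplectic structures}, Acta Math. Vietnam. \textbf{38} (2013); arXiv:1211.2940.

\bibitem[Siu80]{Siu80} Y.-T. Siu, \emph{The complex-analyticity of harmonic maps and the strong rigidity of compact K\"ahler manifolds}, Ann. of Math. \textbf{112} (1980).

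\bibitem[ST10]{ST10} J. Streets and G. Tian, \emph{A parabolic flow of pluriclosed metrics}, Int. Math. Res. Not. (2010).

\bibitem[ST22]{ST22} J. Streets and G. Tian, \emph{K\"ahler stability of symplectic forms}, J. Geom. Anal. \textbf{32} (2022).

\bibitem[Suwa]{Suw69} T. Suwa, \emph{On hyperelliptic surfaces}, J. Fac. Sci. Univ. Tokyo Sect. I \textbf{16} (1969/70).

\bibitem[Tol17]{Tol17} S. Tolman, \emph{Non-Hamiltonian actions with isolated fixed points}, Invent. Math. \textbf{210} (2017); arXiv:1510.02829.

\bibitem[Zhe95]{Zhe95} F. Zheng, \emph{First Pontrjagin form, rigidity and strong rigidity of nonpositively curved K\"ahler surface of general type}, Math. Z. \textbf{220} (1995).

\end{thebibliography}

\end{document}
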